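# Conformal Killing forms on manifolds with special holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that conformal Killing forms of degree $3\le p\le n-3$ are parallel on quaternion-Kähler manifolds, on irreducible symmetric spaces other than real and complex space forms, and on compact $G_2$- and $\mathrm{Spin}(7)$-manifolds. The first two results are local. Together with earlier work, they complete the classification of conformal Killing forms on compact simply connected manifolds with irreducible holonomy other than $\mathrm{SO}(n)$.

## 1. Introduction

A $p$-form $u$ on a connected Riemannian manifold $M^n$ is a *conformal Killing form* (or twistor form) if there are forms $a,b$ such that

$$\nabla_Xu=X\lrcorner\,a+X\wedge b\qquad\text{for all }X. \tag{1}$$

Necessarily $a=du/(p+1)$ and $b=-\delta u/(n-p+1)$. The form is *Killing* if $b=0$. The Hodge star preserves the equation. Degrees $1$ and $n-1$ correspond to conformal vector fields, so we assume $2\le p\le n-2$.

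### Previous results

The classification of these forms on manifolds with reduced holonomy was begun by Moroianu and Semmelmann in 2002. The following is known for compact manifolds.

* **Kähler manifolds.** The classification is complete, by Moroianu–Semmelmann [MS1] and Nagy–Semmelmann [NS].
* **Products.** Every solution is a sum of parallel forms, pull-backs of Killing forms on the factors, and their Hodge duals [MS3].
* **Simply connected symmetric spaces.** Belgun, Moroianu and Semmelmann [BMS] proved that non-parallel Killing $p$-forms exist exactly when there is a factor $S^k$ with $k>p$. Moroianu and Semmelmann [MS4] recently proved that conformal Killing $2$-forms which are not Killing exist only on $S^n$, $\mathbb CP^m$ and $\mathbb HP^m$. They leave $p\ge3$ open and note that it needs new arguments.
* **Quaternion-Kähler manifolds.** Killing forms are parallel [MS2]. David and Pontecorvo [DP] proved that conformal Killing $2$-forms which are not Killing exist exactly on $\mathbb HP^m$.
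* **Holonomy $G_2$ and $\mathrm{Spin}(7)$.** Semmelmann [S2] proved that Killing forms are parallel. He proved the same for conformal Killing forms, except in degrees $3,4$ for $G_2$ and $3,4,5$ for $\mathrm{Spin}(7)$.

### New results

We settle all the remaining degrees. "Quaternion-Kähler" means holonomy contained in $\mathrm{Sp}(m)\mathrm{Sp}(1)$, with $n=4m\ge8$ and non-zero scalar curvature.

**Theorem A.** *On a quaternion-Kähler manifold, complete or not, every conformal Killing form of degree $3\le p\le n-3$ is parallel.*

**Theorem B.** *Let $M^n$ be locally symmetric and locally irreducible, and let $2\le p\le n-2$. Some open subset of $M$ carries a non-parallel conformal Killing $p$-form if and only if $M$ is*

1. *a real space form, or*
2. *a complex space form, with $p$ even, or*
3. *a quaternionic space form, with $p\in\{2,n-2\}$.*

**Theorem C.** *On a compact $7$-manifold with holonomy in $G_2$, or a compact $8$-manifold with holonomy in $\mathrm{Spin}(7)$, every conformal Killing form of degree $3\le p\le n-3$ is parallel.*

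Compactness cannot be dropped in Theorem C. On a Riemannian cone, contracting a parallel $4$-form with the Euler field gives a non-parallel solution of (1).

**Corollary D.** *Let $M^n$ be compact and simply connected, with holonomy different from $\mathrm{SO}(n)$. If $M$ carries a non-parallel conformal Killing $p$-form, $2\le p\le n-2$, then $M$ is a Riemannian product, or $M$ is Kähler, or $M$ is homothetic to $\mathbb HP^m$ and $p\in\{2,n-2\}$.*

The corollary follows from Berger's list, Theorems A–C, and the results on $2$-forms quoted above. In its three cases the forms are described in [MS3], in [MS1, NS], and in [DP], respectively.

### Method

The starting point is the key idea of [BMS]. Curvature confines a solution to a holonomy-invariant subbundle. This subbundle is parallel, so it also contains the derivatives of the solution, and the equation then imposes further algebraic conditions.

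In [BMS] this relies on $\nabla R=0$. We extend it to non-symmetric spaces by isolating the parts of the curvature condition to which the non-parallel curvature cannot contribute. These come from certain complex null planes and from a highest-weight argument.

## 2. The curvature condition

Let $V$ be the complexified tangent space, with the metric extended bilinearly, and put $\Lambda^p=\Lambda^pV$. We identify $V=V^*$, and $\Lambda^2=\mathfrak{so}(V)$ by $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$. The curvature operator is defined by $R_{X,Y}=-\mathcal R(X\wedge Y)$. If the holonomy lies in a group $G$, then $G$-submodules define parallel subbundles, and equivariant maps commute with $\nabla$.

By [S1], solutions of (1) correspond to parallel sections of a connection on $\Lambda^p\oplus\Lambda^{p+1}\oplus\Lambda^{p-1}\oplus\Lambda^p$ constructed from the metric and its curvature. In particular, they form a space of dimension at most $\binom{n+2}{p+1}$.

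Let $\mathcal Z\subset\Lambda^2\otimes\Lambda^p$ be the $\mathrm O(n)$-module of all tensors

$$\tau(X,Y)=Y\lrcorner A(X)-X\lrcorner A(Y)+Y\wedge B(X)-X\wedge B(Y), \tag{2}$$

with $A\in V\otimes\Lambda^{p+1}$ and $B\in V\otimes\Lambda^{p-1}$. For $S\in\mathrm{End}\,\Lambda^2$ and $v\in\Lambda^p$, let $S\cdot v\in\Lambda^2\otimes\Lambda^p$ be the map $\varepsilon\mapsto S(\varepsilon)v$. Differentiating (1) shows that $R_{X,Y}u$ equals (2) with $A=\nabla a$ and $B=\nabla b$. Hence

$$\mathcal R\cdot u\in\mathcal Z. \tag{3}$$

Put $D_x=x\wedge x\lrcorner$. If $x,y$ span a totally null plane, the four operators $x\wedge,\ x\lrcorner,\ y\wedge,\ y\lrcorner$ anticommute. So for $\tau\in\mathcal Z$ and $z_i\perp x,y$,

$$D_xD_y\,\tau(x,y)=0,\qquad \tau(x,y)(x,y,z_3,\dots,z_p)=0. \tag{4}$$

The Casimir operator of a subalgebra of $\mathfrak{so}(n)$ is $-\sum\varepsilon^2$, summed over a basis orthonormal in $\Lambda^2$. The next proof uses a variant of the conformal weight operator (see [S2]).

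**Lemma 2.1.** *Let $2\le p\le n/2$. Let $\mathfrak g=\bigoplus\mathfrak g_i\subset\mathfrak{so}(n)$ be an orthogonal sum of simple or one-dimensional ideals, with orthogonal projections $P_i$. Suppose $S=\sum r_iP_i$ is an algebraic curvature operator, and $U\subset\Lambda^p$ is an irreducible submodule with $S\cdot U\subset\mathcal Z$. Let $c_i$ and $2\kappa_i$ be the Casimir eigenvalues of $\mathfrak g_i$ on $U$ and on $\mathfrak g_i$. Then*

$$\sum_i r_i^2c_i(\kappa_i-p+2)\ \ge\ \frac1p\Big(\sum_i r_ic_i\Big)^2. \tag{5}$$

*Proof.* We use Hermitian products. Let $\mathcal B=-\sum\varepsilon\otimes\varepsilon$ act on $\Lambda^2\otimes\Lambda^p$, summing over an orthonormal basis of $\mathfrak{so}(n)$. Thus $2\mathcal B$ is the Casimir of the tensor product minus the Casimirs of its factors. Take a unit vector $v\in U$ and put $\tau=S\cdot v$.

Write $V\otimes\Lambda^q=\Lambda^{q+1}\oplus\Lambda^{q-1}\oplus\mathcal T_q$. By (2), the only $\mathrm O(n)$-types in $\mathcal Z$ are $\mathcal T_{p\pm1}$, $\Lambda^{p\pm2}$ and $\Lambda^p$. The last three each occur once in $\Lambda^2\otimes\Lambda^p$. By the first Bianchi identity, $\tau$ has no component in $\Lambda^{p\pm2}$.

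The Casimir of $\mathfrak{so}(n)$ is $q(n-q)$ on $\Lambda^q$ and $q(n-q)+n+1$ on $\mathcal T_q$. So $-\mathcal B$ has eigenvalues $p-2$, $n-p-2$, $n-2$ on $\mathcal T_{p+1}$, $\mathcal T_{p-1}$, $\Lambda^p$. The embedding $\iota w=\mathrm{id}\cdot w$ of $\Lambda^p$ satisfies $\iota^*\iota=p(n-p)$ and $\iota^*\tau=(\sum r_ic_i)v$. Therefore

$$-\langle\mathcal B\tau,\tau\rangle\ge(p-2)|\tau|^2+(n-p)\frac{(\sum r_ic_i)^2}{p(n-p)}.$$

On the other hand, $\tau\in\mathfrak g\otimes U$ and $[\mathfrak g^\perp,\mathfrak g]\perp\mathfrak g$, so only the terms with $\varepsilon\in\mathfrak g$ contribute to the left side. The tensor $P_i\cdot v$ has squared norm $c_i$ and lies in a copy of $U$ inside $\mathfrak g_i\otimes U$. Hence $|\tau|^2=\sum r_i^2c_i$ and $-\langle\mathcal B\tau,\tau\rangle=\sum r_i^2c_i\kappa_i$. ∎

Call a $4$-form *invertible* if the endomorphism of $\Lambda^2$ that it defines is invertible.

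**Lemma 2.2.** *If $\Theta$ is invertible and $v\in\Lambda^4$ satisfies $V\lrcorner\,v\subset V\lrcorner\,\Theta$, then $v$ is a multiple of $\Theta$.*

*Proof.* Write $X\lrcorner v=(FX)\lrcorner\Theta$ with $F$ linear. Contracting with $X$ gives $X\wedge FX=0$ for all $X$, so $F$ is scalar. ∎

Now let $G$ be $\mathrm{Sp}(m)\mathrm{Sp}(1)$, $G_2$ or $\mathrm{Spin}(7)$. Let $\theta$ be the highest root of $\mathfrak{sp}(m)$, $\mathfrak g_2$ or $\mathfrak{spin}(7)$, respectively. A metric with holonomy in $G$ is Einstein. Its curvature is a parallel tensor (zero in the last two cases) plus a tensor $W$ in the irreducible module $\mathcal W$ of highest weight $2\theta$; see [Sa].

The *level* of a module is the largest eigenvalue of the coroot $\theta^\vee$ on it. On $V$ the eigenvalues are $1,1,-1,-1,0,\dots,0$. So $V$ and the spinor module have level $1$, every $\Lambda^q$ has level at most $2$, and $\mathcal W$ has level $4$. Arguments similar to the next one appear in [SW].

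**Lemma 2.3.** *Every equivariant bilinear expression in $W$ and a form, or in $\nabla W$ and a form, with values in a module of level at most $1$, vanishes.*

*Proof.* Such an expression is a homomorphism from $\mathcal W$, or from $V\otimes\mathcal W$, to a module of level at most $2+1=3$. This settles the case of $W$.

The module $V\otimes\mathcal W$ has three irreducible summands, of levels $5,4,3$. For $\mathrm{Sp}(m)$ their highest weights are $[5],[4,1],[3]$. For $G_2$ their dimensions are $286,189,64$, and for $\mathrm{Spin}(7)$ they are $720,512,112$.

The contraction $V\otimes\mathcal W\to V\otimes\Lambda^2$ is non-zero and its target has level $3$. It therefore kills the first two summands and is injective on the third. The second Bianchi identity gives $\delta W=0$, so $\nabla W$ lies in the first two. ∎

## 3. Quaternion-Kähler manifolds

We prove Theorem A. By Hodge duality we may assume $3\le p\le 2m$.

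### 3.1. Notation

Write $V=E\otimes H$, where $E,H$ are the standard modules of $\mathrm{Sp}(m),\mathrm{Sp}(1)$. Let $(k;\lambda)$ denote the tensor product of $S^kH$ with the $\mathrm{Sp}(m)$-module of highest weight $\lambda$. We call $k$ its *spin*. Its level is $\lambda_1$.

Let $J_1,J_2,J_3=I,J,K$ be a quaternionic basis, with Kähler forms $\omega_\alpha$, and put $J_0=\mathrm{id}$. Then $\mathcal R=\nu\mathcal R_0+W$, where $\nu\ne0$ is constant, $W$ is supported on $\mathfrak{sp}(m)$, and

$$\mathcal R_0(X\wedge Y)=\sum_{\alpha=0}^3J_\alpha X\wedge J_\alpha Y+2\sum_{\alpha=1}^3\omega_\alpha(X,Y)\,\omega_\alpha .$$

Equivalently $\mathcal R_0=4(P_E+mP_H)$, where $P_E,P_H$ project onto $\mathfrak{sp}(m),\mathfrak{sp}(1)$. The form $\Omega=\sum\omega_\alpha\wedge\omega_\alpha$ satisfies

$$\Omega(X,Y,\cdot,\cdot)=2\sum_{\alpha=1}^3\big(\omega_\alpha(X,Y)\,\omega_\alpha-J_\alpha X\wedge J_\alpha Y\big). \tag{6}$$

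Its eigenvalues on $\Lambda^2$ are $-6$, $2$ and $4m+2$, so it is invertible. We also recall that

$$\Lambda^3=(S^3H\otimes\Lambda^3E)\oplus(1;[2,1])\oplus(1;[1]),$$

where the last summand is $V\lrcorner\,\Omega$.

A complex structure in $\mathfrak{sp}(1)$ splits $V=L\oplus\bar L$ into null subspaces of dimension $2m$. Forms in $\Lambda^{r,s}=\Lambda^rL\otimes\Lambda^s\bar L$ have *weight* $r-s$. Choose $N,\bar N\in\mathfrak{sp}(1)_{\mathbb C}$ raising and lowering the weight by $2$, with $[N,\bar N]$ equal to the weight operator.

Let $\omega$ be the Kähler form, and put $\sigma=N\omega$ and $\bar\sigma=\bar N\omega$. These are non-degenerate elements of $\Lambda^2L$ and $\Lambda^2\bar L$, and $N\bar\sigma=2\omega$. We often omit wedge signs. We use two standard Lefschetz facts.

* Powers of $\omega$ can be cancelled in equations of total degree at most $2m$.
* Multiplication by $\sigma^j$ is injective on $\Lambda^rL$ if $r+j\le m$. If $r+j=m+1$ and $j\ge1$, its kernel is the module $[1^r]$.

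**Lemma 3.1.** *Let $w\in\Lambda^{r,s}$, with $s\ge1$ and $r+s\le2m$.*

1. *If $D_xw=0$ for all $x\in L$, then $w\in\omega^s\Lambda^{r-s,0}$.*
2. *If $D_xD_yw=0$ for all $x,y\in L$, then $w\in\omega^{s-1}\Lambda^{r-s+1,1}$.*

*Spaces with a negative index are zero.*

*Proof.* Both conditions define $\mathrm{GL}(L)$-submodules. The summands of the primitive decomposition $\Lambda^{r,s}=\bigoplus\omega^jP^{r-j,s-j}$ are irreducible and pairwise non-isomorphic. Moreover $D_x$ commutes with multiplication by $\omega$.

In dual bases $z_i,\bar z_i$ of $L,\bar L$, the space $P^{r',s'}$ contains $z_1\cdots z_{r'}\bar z_{r'+1}\cdots\bar z_{r'+s'}$. This form is not killed by $D_{z_{r'+1}}$ if $s'\ge1$, nor by $D_{z_{r'+1}}D_{z_{r'+2}}$ if $s'\ge2$. ∎

**Lemma 3.2.** *If $X\lrcorner a+X\wedge b\in\Lambda^p$ has spin $0$ for all $X$, then $a=b=0$.*

*Proof.* For odd $p$ there are no non-zero forms of spin $0$, so let $p\ge4$ be even. The pairs $(a,b)$ in question form a module. Suppose it contains a non-zero pair of weight $l$ killed by $N$. Then $l$ is positive and odd.

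For $X\in L$ or $X\in\bar L$, the form $X\lrcorner a+X\wedge b$ has weight $l+1$ or $l-1$. These forms do not all vanish. So $l=1$, and $x\lrcorner a+x\wedge b=0$ for $x\in L$.

Contracting with $x$ gives $D_xb=0$. Thus $b=\omega^jz$, with $z\in L$ and $j=p/2-1\ge1$. Now $0=Nb=j\omega^{j-1}\sigma z$ gives $b=0$. Then $a\in\Lambda^{j+2,j+1}$ is killed by contraction with $L$, so $a=0$, a contradiction. ∎

It therefore suffices to show that a conformal Killing form $u$ has spin $0$ everywhere.

### 3.2. A parallel subbundle containing $u$

For $x,y\in L$, the bivector $x\wedge y$ has weight $2$. Hence $\mathcal R(x\wedge y)=c(x,y)N$, where the bilinear form $c$ is non-zero because $\nu\neq0$. By (3) and (4), the polynomial $c(x,y)D_xD_yNu$ vanishes. So $u$ takes values in the submodule

$$\mathcal E=\{v\in\Lambda^p:\ D_xD_yNv=0\ \text{ for all choices of }L\text{ and all }x,y\in L\},$$

whose definition does not involve $W$.

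**Lemma 3.3.** *An irreducible submodule of $\mathcal E$ of positive spin is one of the following.*

* *For $p=3$: the module $(1;[2,1])$ or $(1;[1])$.*
* *For $p=4$: the module $U=\{\sum\omega_\alpha\wedge\beta_\alpha:\beta_\alpha\in\mathfrak{sp}(m)_{\mathbb C}\}\cong(2;[2])$.*
* *For $(m,p)=(2,4)$ or $(3,6)$: a module of type $(2;[1,1])$.*
* *For $(m,p)=(3,5)$: a module of type $(1;[1,1,1])$.*

*Proof.* Let the type be $(k;\lambda)$ with $k\ge1$. Its vectors $w$ of weight $2-k$ lie in $N\mathcal E$, so they are killed by all $D_xD_y$. By Lemma 3.1, $k\le3$ and

$$w=\omega^j\beta,\qquad\beta\in\Lambda^{3-k,1},\qquad p=2j+4-k.$$

Here $\beta$ ranges over an $\mathrm{Sp}(m)$-module of type $\lambda$. Take $\beta\ne0$ and put $\gamma=N\beta$, so that $N\gamma=0$.

*Case $k=3$.* Here $j\ge1$, $\beta\in\bar L$, and

$$0=\bar N^2w=j(j-1)\omega^{j-2}\bar\sigma^2\beta.$$

If $j\ge2$, then $m\ge3$ and this is impossible. If $j=1$, the relation $N\bar Nw=3w$ reads $\bar\sigma\gamma=\omega\beta$. Multiplying by $\beta$ gives $\bar\sigma\gamma\beta=0$. This is impossible, since $0\ne\gamma\in L$ and $0\ne\bar\sigma\beta\in\Lambda^3\bar L$.

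*Case $k=2$.* Here $j\ge1$ and $N^2w=0$. If $j=1$, this says $\sigma\gamma=0$. If $\gamma=0$, then $\beta\in\mathfrak{sp}(m)_{\mathbb C}$ and the module is $U$. Otherwise $m=2$ and $\lambda=[1,1]$.

If $j\ge2$, then $m\ge3$ and $(j-1)\sigma^2\beta+2\omega\sigma\gamma=0$. Since $\sigma^2\beta\ne0$, we have $\gamma\ne0$. Applying $N$ gives $\sigma^2\gamma=0$. Hence $m=3$, $p=6$ and $\lambda=[1,1]$.

*Case $k=1$.* If $j=0$, then $p=3$. Otherwise $m\ge3$, and $Nw=0$ gives $j\sigma\beta+\omega\gamma=0$. Since $\sigma\beta\ne0$, we have $\gamma\ne0$. Applying $N$ gives $\sigma\gamma=0$. Hence $m=3$, $p=5$ and $\lambda=[1,1,1]$. ∎

Let $\mathcal E_0=\{v\in\Lambda^p:\mathcal R_0\cdot v\in\mathcal Z\}$.

**Lemma 3.4.** *None of the level-one types listed in Lemma 3.3 occurs in $\mathcal E_0$. If $(m,p)=(2,4)$, then also $U\cap\mathcal E_0=0$.*

*Proof.* For a module $(k;\lambda)$, the Casimir of $\mathfrak{sp}(1)$ is $d/m$, where $d=k(k+2)/2$. The Casimir $c$ of $\mathfrak{sp}(m)$ is $r(2m+2-r)/2$ on $[1^r]$ and $2m+2$ on $[2]$. Inequality (5) for $P_E+mP_H$ implies

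$$c(m+3-p)+d\big(2-m(p-2)\big)\ge0.$$

This fails in the following cases.

| $(m,p)$ | type | $c$ | $d$ | left side |
|---|---|---|---|---|
| $(2,4)$ | $(2;[1,1])$ | $4$ | $4$ | $-4$ |
| $(2,4)$ | $(2;[2])$ | $6$ | $4$ | $-2$ |
| $(3,5)$ | $(1;[1,1,1])$ | $15/2$ | $3/2$ | $-3$ |
| $(3,6)$ | $(2;[1,1])$ | $6$ | $4$ | $-40$ |

It remains to exclude $V\lrcorner\,\Omega\subset\Lambda^3$. Take real unit vectors $e,f$ in orthogonal quaternionic lines, and set

$$x=e+if,\qquad y=I(e-if). \tag{7}$$

These span a null plane orthogonal to $z=Je$. We have $\omega_1(x,y)=2$ and $\omega_2(x,y)=\omega_3(x,y)=0$. Put $C=\mathcal R_0(x\wedge y)$. The formulas of §3.1 give

$$\Omega(x,y,z,\cdot)=2(2Ke+K\bar x+Kx)=8Ke,\qquad C(Ke)=J\bar x+Jx-4Je=-2Je.$$

Since $C$ annihilates $\Omega$,

$$\big(C(\xi\lrcorner\Omega)\big)(x,y,z)=\Omega(C\xi,x,y,z)=-16\langle Je,\xi\rangle.$$

For $\xi=Je$ this violates (4). ∎

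Now project (3) onto an isotypic component of level one. By Lemma 2.3, the term $W\cdot u$ drops out. So the corresponding component of $u$ lies in $\mathcal E_0$. Lemmas 3.3 and 3.4 then give the following.

* If $p\ge5$, then $u$ has spin $0$, and we are done.
* If $p=3$, then $u$ has type $(1;[2,1])$.
* If $p=4$, then $u=u_0+u_2$, with $u_0$ of spin $0$ and $u_2\in U$.

### 3.3. Degree three

For a complex structure $J\in\mathfrak{sp}(1)$, let $\Lambda_J=\frac12\sum Je_i\lrcorner\,e_i\lrcorner$. It commutes with contractions, and $[\Lambda_J,X\wedge]=JX\lrcorner$. It is $\mathrm{Sp}(m)$-equivariant, so it kills $(1;[2,1])$. Applying it to (1) gives

$$X\lrcorner\Lambda_Ja+JX\lrcorner b+(\Lambda_Jb)X=0. \tag{8}$$

Evaluating on $X$ gives $b(X,JX)=(\Lambda_Jb)|X|^2$. Taking the trace gives $2\Lambda_Jb=4m\Lambda_Jb$. Thus $b(X,JX)=0$, which means $b(J\cdot,J\cdot)=-b$. This holds for $I$, $J$ and $K=IJ$, so $b=0$.

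By (8), $\Lambda_Ja=0$ for all $J$. This is a parallel condition, so $\Lambda_J\nabla_Xa=0$. Since $da=0$,

$$0=\Lambda_J\,da=\sum Je_i\lrcorner\nabla_{e_i}a=\tfrac12\sum R_{e_i,Je_i}u=-4m\nu\,Ju,$$

where the third equality is (2). So $u$ has spin $0$, as required.

### 3.4. Degree four, $m\ge3$

The following reduction holds for all $m\ge2$. The tensor $\mathcal R\cdot u_0$ has spin $0$. The module $\mathfrak{sp}(m)\otimes U$ contains $U$ exactly once, as $P_E\cdot U$, because $[2]$ occurs once in $[2]\otimes[2]$. Hence the $U$-isotypic component of (3) reads

$$\nu\mathcal R_0\cdot u_2+P_E\cdot F(W,u_2)\in\mathcal Z, \tag{9}$$

for a fixed equivariant bilinear map $F:\mathcal W\times U\to U$.

Let $m\ge3$. Take $x,y$ as in (7), and $z,z'$ in a third quaternionic line orthogonal to the first two. By (4), the functional $\ell(\tau)=\tau(x,y)(x,y,z,z')$ vanishes on $\mathcal Z$.

Put $A=P_E(x\wedge y)$, so that $\mathcal R_0(x\wedge y)=4A+4I$. The computation after (7) gives $A(Ke)=Je/2$, so $A\ne0$. For $\beta\in\mathfrak{sp}(m)_{\mathbb C}$,

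$$\ell\big(P_E\cdot(\omega_\alpha\wedge\beta)\big)=\omega_\alpha(x,y)\,[A,\beta](z,z')+\omega_\alpha(z,z')\,\langle[A,\beta],A\rangle=0.$$

The first term vanishes because $Az=Az'=0$, and the second by invariance of the metric. On the other hand, $[I,J]=2K$ gives

$$\ell\big(\mathcal R_0\cdot(\omega_2\wedge\beta)\big)=8\,\omega_3(z,z')\,\langle\beta,A\rangle,$$

which is non-zero for suitable $z,z',\beta$.

So $\{v\in U:\mathcal R_0\cdot v\in\mathcal Z+P_E\cdot U\}$ is a proper submodule of $U$, and is therefore zero. By (9), $u_2=0$.

### 3.5. Degree four, $m=2$

For a suitable orientation, the half-spin modules are $(2;0)\oplus(0;[1,1])$ and $E\otimes H$. Their trace-free symmetric squares are

$$\Lambda^4_+=(4;0)\oplus(2;[1,1])\oplus(0;[2,2])\oplus(0;0),\qquad\Lambda^4_-=U\oplus U',$$

where $U'=(0;[1,1])$. The self-dual and anti-self-dual parts of $u$ are separately conformal Killing. The self-dual part has spin $0$, so we may assume $u\in\Lambda^4_-$. Then $a$ is a fixed multiple of $*b$, and $\nabla_Xu=2(X\wedge b)_-$. Here

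$$b\in\Lambda^3=(3;[1])\oplus(1;[1])\oplus(1;[2,1]).$$

*Step 1: $b$ has type $(1;[2,1])$.* The pairs $(v,v')\in U\oplus U$ with $\nu\mathcal R_0\cdot v+P_E\cdot v'\in\mathcal Z$ form a submodule. By Lemma 3.4, it meets $U\oplus0$ trivially. Schur's lemma and (9) give $u_2=\kappa F(W,u_2)$ for a constant $\kappa$.

Differentiate this identity. Since $\nabla u_2$ is an equivariant linear function of $b$, Lemma 2.3 shows that $\nabla u_2$ has no component of level at most one. The map $b\mapsto\nabla u_2$ is injective by Lemma 3.2, and the claim follows.

*Step 2: $\mathcal R\cdot u$ is an equivariant linear function of $\nabla^2u_0$.* For $v\in U'$ we have $\langle\nabla_Xu_0,v\rangle=2\langle b,X\lrcorner v\rangle$. The forms $X\lrcorner v$ have spin $1$, and by Lemma 2.2 they do not all lie in $V\lrcorner\,\Omega$. So their span contains $(1;[2,1])$. Thus $\nabla u_0$ determines $b$ equivariantly, and the claim follows from (2).

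*Step 3: $\nabla^2u_0$ has no component of type $U$.* Identify $U'$ with the trace-free symmetric endomorphisms of $V$ commuting with $\mathfrak{sp}(1)$. By Step 1, $\nabla u_0$ has type $(1;[2,1])$, so $\operatorname{div}u_0=0$.

The skew part of $\nabla^2u_0$ is a multiple of $\mathcal R\cdot u_0$ and has spin $0$. The symmetric part lies in $S^2V\otimes U'$. This module contains $U$ exactly once, because $S^2V$ is $(2;[2])$ plus a module of spin $0$, and $[2]$ occurs once in $[2]\otimes[1,1]$.

The contraction $X\otimes Y\otimes h\mapsto X\otimes hY$ is injective on this copy of $U$. Indeed, take $h=\mathrm{diag}(1,-1)$ on $\mathbb H\oplus\mathbb H$, and a non-zero trace-free symmetric tensor $s$ on the first summand. Then $s$ has type $(2;[2])$, and $s\otimes h\mapsto s$. The contraction sends $\nabla^2u_0$ to $\nabla\operatorname{div}u_0=0$, which proves the claim.

By Steps 2 and 3, $\mathcal R\cdot u$ has no component of type $U$. Its restriction to $\mathfrak{sp}(1)$ is $8\nu P_H\cdot u_2$, which has type $U$. Hence $u_2=0$. This completes the proof of Theorem A. ∎

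## 4. Symmetric spaces

We prove Theorem B.

### 4.1. Reduction to compact spaces

The metric and the prolongation connection are analytic, so solutions of (1) are analytic. In normal coordinates, a symmetric metric and its dual are related by $g^*_{jk}(t)=g_{jk}(it)$, since replacing $t$ by $it$ in the Taylor series replaces $R$ by $-R$.

Substituting $it$ for $t$ in the coefficients of $u$ therefore identifies the complex-valued germs of solutions for the two metrics. It also identifies the parallel germs. So we may assume that $M$ has compact type.

A local parallel section of an analytic connection extends over any simply connected analytic manifold. We may thus assume that $M$ is compact, simply connected and irreducible, and that $u$ is globally defined.

The existence statements are in [S1, MS1, DP]. The cases $p=2,n-2$ follow from [MS4] and [BMS]. From now on, $3\le p\le n-3$.

### 4.2. Rank at least two

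Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at an arbitrary point, and $K$ the isotropy group. We use the standard theory of restricted roots [H].

**Lemma 4.1.** *If $X,Y\in\mathfrak p$ commute, then $X\lrcorner Y\lrcorner\,a=0$.*

*Proof.* We may assume that $X,Y$ span a plane $\Pi$. The exponential map immerses $\Pi$ isometrically and totally geodesically. The pull-back of $TM$ to $\Pi$ is flat.

Take parallel normal fields $Z_2,\dots,Z_p$, and consider the bounded $1$-form $\eta=u(\cdot,Z_2,\dots,Z_p)$ on $\Pi$. By (1),

$$(\partial_S\eta)(S')=a(S,S',Z_2,\dots,Z_p)+\langle S,S'\rangle\,b(Z_2,\dots,Z_p).$$

So $\eta$ is dual to a bounded conformal vector field on the Euclidean plane. Such a field is holomorphic, hence constant by Liouville's theorem. Thus $a(X,Y,Z_2,\dots,Z_p)=0$. ∎

**Lemma 4.2.** *Let $q\ge4$. If $\phi\in\Lambda^q\mathfrak p$ satisfies $X\lrcorner Y\lrcorner\,\phi=0$ for all commuting $X,Y$, then $\phi=0$.*

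*Proof.* By contraction we may assume $q=4$. The forms in question make up a $K$-module $\mathcal F$.

Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a restricted root $\alpha$, with dual vector $H_\alpha$. Let $\mathfrak p_{(\alpha)}\subset\mathfrak p$ be the sum of the root spaces of the roots proportional to $\alpha$. Put $P=\mathbb RH_\alpha\oplus\mathfrak p_{(\alpha)}$.

The centralizer $K_\alpha\subset K$ of $\ker\alpha$ preserves $P$. By the conjugacy theorem for the centralizer of $\ker\alpha$, every vector in $P$ is $K_\alpha$-conjugate to a multiple of $H_\alpha$. In particular, $P$ is $K_\alpha$-irreducible.

We claim that every $\phi\in\mathcal F$ satisfies

$$\phi(X_1,X_2,Y,\cdot)=0\qquad(X_1,X_2\in P,\ Y\perp P). \tag{10}$$

After conjugation, we may assume $X_1=H_\alpha$ and $X_2\in\mathfrak p_{(\alpha)}$. If $Y\in\ker\alpha$, then $Y$ commutes with $X_1$. If $Y\in\mathfrak p_{(\beta)}$ with $\beta$ not proportional to $\alpha$, write $H_\alpha=H'+H''$ with $H'\in\ker\alpha$ and $H''\in\ker\beta$. Then $H'$ commutes with $X_2$, and $H''$ commutes with $Y$. This proves (10).

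Let $Z\in\mathfrak k$, $X_1,X_2,X_3\in P$ and $Y\perp P$. Expand the identity $(Z\phi)(X_1,X_2,X_3,Y)=0$. Three of its four terms vanish by (10), leaving

$$\phi(X_1,X_2,X_3,[Z,Y])=0.$$

Since the rank is at least two, $P\ne\mathfrak p$. Since $\mathfrak p$ is irreducible, the projection of $[\mathfrak k,P^\perp]$ to $P$ is non-zero. It is $K_\alpha$-invariant, so it equals $P$. Together with (10), this gives $\phi|_P=0$, and hence $\phi(X_1,X_2,\cdot,\cdot)=0$ for all $X_1,X_2\in P$.

As $\mathfrak a=\mathbb RH_\alpha\oplus\ker\alpha$, we get $\phi(H,X,\cdot,\cdot)=0$ for $H\in\mathfrak a$ and $X\in\mathfrak p_{(\alpha)}$. This holds for every $\alpha$, and also for $X\in\mathfrak a$. So $H\lrcorner\phi=0$. Every vector lies in some $\mathfrak a$, and therefore $\phi=0$. ∎

Since $p\ge3$, the two lemmas give $du=0$. Since $n-p\ge3$, they also give $d{*u}=0$. So $u$ is parallel.

### 4.3. Rank one

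Spheres are allowed by the theorem, and $\mathbb HP^m$ is covered by Theorem A. For the remaining two cases we may assume $p\le n/2$. By (3), $u$ lies in a sum of irreducible modules satisfying (5).

**The Cayley plane.** The curvature operator is a multiple of the projection onto $\mathfrak{spin}(9)$. The Casimir eigenvalues are $c=\frac12(\lambda,\lambda+2\rho)$ in standard coordinates. They are $4$, $\frac92$ and $7$ on the modules of dimension $9$, $16$ and $36$, and at least $9$ on all other non-trivial irreducible modules.

Thus $\kappa=\frac72$, and (5) gives

$$c=0\qquad\text{or}\qquad c\le p\left(\tfrac{11}2-p\right).$$

The non-trivial central element of $\mathrm{Spin}(9)$ acts on $\Lambda^p$ by $(-1)^p$. So the only non-trivial candidates are $\mathbf{16}\subset\Lambda^3$ and $\mathbf 9\subset\Lambda^4$. Neither occurs, since by [BV]

$$\Lambda^3=\mathbf{128}\oplus\mathbf{432},\qquad\Lambda^4=\mathbf{44}\oplus\mathbf{126}\oplus\mathbf{231}\oplus\mathbf{495}\oplus\mathbf{924}.$$

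Hence $u$ is pointwise invariant. If $u\ne0$, then $p=8$ and $u=f\Psi$, where $\Psi$ is the parallel $8$-form [BV]. For null $x$, equation (1) gives $df(x)\,D_x\Psi=0$.

If $df\ne0$ at some point, then $D_x\Psi=0$ for all null $x$, because the null cone is irreducible. Then $\Psi$ is killed by all trace-free symmetric endomorphisms, and hence by $\mathfrak{sl}(V)$. This is impossible, so $u$ is parallel.

**Complex projective space.** By [MS1], a non-parallel conformal Killing $p$-form on $\mathbb CP^m$ has even degree, provided $p\ne m$. It remains to consider odd $p=m\ge3$.

The curvature operator is proportional to $P_{\mathfrak{su}(m)}+(m+1)P_{\mathfrak u(1)}$, and the constants $\kappa_i$ are $m$ and $0$. Let $c,c'$ be the two Casimir eigenvalues on an irreducible module in $\Lambda^{r,s}$. Since $r+s$ is odd, $c'=(r-s)^2/m\ge1/m$. Then (5) gives

$$\frac{(m+1)^2(m-2)}m\le 2c-\frac{c^2}m\le m,$$

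which is false for $m\ge3$. So $u=0$. This completes the proof of Theorem B. ∎

## 5. Holonomy $G_2$ and $\mathrm{Spin}(7)$

We prove Theorem C. Let $\Theta$ be the parallel $4$-form. We use the following standard facts [Br, Sa], in which subscripts denote dimensions.

* For $G_2$: $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}=\mathfrak{gl}(V)\Theta$.
* For $\mathrm{Spin}(7)$: $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$, $\Lambda^3=\Lambda^3_8\oplus\Lambda^3_{48}$, $\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$ and $\Lambda^4_-\cong S^2_0V$. Moreover $\mathfrak{gl}(V)\Theta=(\Lambda^4_{27})^\perp$.
* In both cases $\Theta$ is invertible and $\mathfrak{so}(V)\Theta=\Lambda^4_7$.

Call an irreducible module *small* if it occurs in the spinor module. The small modules have dimensions $1,7$ for $G_2$ and $1,7,8$ for $\mathrm{Spin}(7)$.

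**Lemma 5.1.** *The small components of $u$ are parallel. The small components of $a$ and $b$ vanish.*

*Proof.* On $\mathbb R^n$, with position vector $t$, equation (1) has the solutions

$$\alpha+t\lrcorner\beta+t\wedge\gamma+\big(|t|^2\alpha'-2t\wedge t\lrcorner\alpha'\big)$$

for constant forms $\alpha,\alpha',\beta,\gamma$. They attain the dimension bound $\binom{n+2}{p+1}$. So there is no non-zero homogeneous cubic solution.

It follows that an element of $V^{\otimes3}\otimes\Lambda^p$ is determined, linearly and $\mathrm O(n)$-equivariantly, by three projections: its skew part in the first two slots, its skew part in the second and third slots, and its component in $V^{\otimes2}\otimes\mathcal T_p$.

For $\nabla^3u$, the last projection vanishes by (1). The first two are given by the Ricci identity. So $\nabla^3u$ is a sum of equivariant bilinear expressions in $(W,a)$, $(W,b)$ and $(\nabla W,u)$. By Lemma 2.3, every equivariant linear map into the spinor module kills $\nabla^3u$.

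Regard a small component of $u$ as a spinor field $\psi$, and let $\mathcal D$ be the Dirac operator. We have just shown that $\mathcal D^3\psi=0$. Since $M$ is compact and $\mathcal D^2=\nabla^*\nabla$, the field $\psi$ is parallel.

Likewise, a small component $\chi$ of $a$ or $b$ satisfies $\nabla^*\nabla\chi=0$, so it is parallel. But $a$ is exact and $b$ is coexact, so both are $L^2$-orthogonal to parallel forms. Hence $\chi=0$. ∎

By Hodge duality, three cases remain.

**Degree three.** The module $V\lrcorner\,\Theta$ is small, so Lemma 5.1 gives

$$0=\langle\nabla_Xu,Y\lrcorner\Theta\rangle=\langle a,X\wedge Y\lrcorner\Theta\rangle+\langle b,X\lrcorner Y\lrcorner\Theta\rangle.$$

The first term is symmetric in $X,Y$, because $a\perp\Lambda^4_7$. The second is skew. So both vanish.

Invertibility of $\Theta$ gives $b=0$, and we also have $a\perp\mathfrak{gl}(V)\Theta$. For $G_2$ this means $a=0$. For $\mathrm{Spin}(7)$ it means $a\in\Lambda^4_{27}$. Then $a$ is self-dual and exact, so $\|a\|^2=\int a\wedge a=0$.

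**Self-dual $4$-forms for $\mathrm{Spin}(7)$.** Here $\nabla_Xu=2(X\wedge b)_+$, with $b\in\Lambda^3_{48}$. By Lemma 5.1, $b\perp X\lrcorner v$ for all $X$ and all $v\in\Lambda^4_7$. By Lemma 2.2, the module spanned by these forms is not contained in $\Lambda^3_8=V\lrcorner\,\Theta$. So it contains $\Lambda^3_{48}$, and $b=0$.

**Anti-self-dual $4$-forms for $\mathrm{Spin}(7)$.** Let $h\in S^2_0V$ correspond to $u$. Then $\nabla h$ is an equivariant linear function of $b\in\Lambda^3_{48}$. This module occurs neither in $V$ nor in $S^3V=\mathbf 8\oplus\mathbf{112}$. Hence

$$\operatorname{div}h=0,\qquad\nabla_ih_{jk}+\nabla_jh_{ki}+\nabla_kh_{ij}=0.$$

Take the divergence of the second equation and commute derivatives. This gives $\nabla^*\nabla h=q(R)h$, where $q(R)=-\sum\varepsilon\,\mathcal R(\varepsilon)$ is the Weitzenböck curvature term. Both operators commute with equivariant maps, so $\nabla^*\nabla u=q(R)u$.

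On the other hand, a conformal Killing $4$-form in dimension $8$ satisfies

$$\nabla^*\nabla u=\tfrac15\Delta u,\qquad q(R)u=\tfrac45\Delta u$$

by [S2, §2]. Therefore $\nabla^*\nabla u=0$, and $u$ is parallel. This completes the proof of Theorem C. ∎
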